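# A short proof of Warnke's upper tail theorem, in the full range of parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warnke determined, up to constant factors in the exponent, the upper tail of the number of $k$-term arithmetic progressions in a random set. More generally, he did so for the number of edges that a random set induces in an almost linear hypergraph. We give a short elementary proof. The upper bound comes from one deterministic inequality, proved by deleting a vertex. The Gaussian and Poisson lower bounds both come from splitting the edges into blocks and applying Harris's inequality. The proof also removes Warnke's restrictions on the density and the deviation, which confirms his conjecture.

## 1. Introduction

Fix $k\ge3$, $a>0$ and $D\ge1$. Throughout, $H$ is a $k$-uniform hypergraph with $n$ vertices and $|H|\ge an^2$ edges, in which every pair of vertices lies in at most $D$ edges. Examples are the $k$-term arithmetic progressions and the Schur triples in $\{1,\dots,n\}$.

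For a vertex set $A$, let $X(A)$ be the number of edges contained in $A$. Let $S$ contain each vertex independently with probability $p\in(0,1]$, and put
$$X=X(S),\qquad \mu=\mathbb EX=|H|p^k,\qquad \lambda=np^{k-1},\qquad G(t)=\frac{t\log(1+t/\mu)}{1+\lambda}.$$
An *$x$-cluster* is a vertex set $W$ with $|W|\le D\max\{\sqrt x,1\}$ and $X(W)\ge x$.

**Theorem 1.**

(a) There is $c=c(k,a,D)>0$ such that for all $p\in(0,1]$ and $t>0$,
$$\mathbb P(X\ge\mu+t)\le\exp\Big(-c\min\big\{G(t),\ \sqrt t\log(e/p)\big\}\Big).$$

(b) For every $\gamma\in(0,1)$ there are $C,M\ge1$, depending only on $k,a,D,\gamma$, with the following property. If $p\le1-\gamma$, $t>0$, $\mu+t\ge1$, and $H$ has a $\min\{Mt,\mu+t\}$-cluster, then
$$\mathbb P(X\ge\mu+t)\ge C^{-1}\exp\Big(-C\min\big\{G(t),\ \sqrt t\log(1/p)\big\}\Big).$$

**Theorem 2.** There are $c,C>0$, depending only on $k,a,D$, such that the following hold for all $p\in(0,1]$ and $\varepsilon>0$.

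(a) We have
$$\mathbb P(X\ge(1+\varepsilon)\mu)\le\exp\Big(-c\min\{\varepsilon^2,\sqrt\varepsilon\}\min\big\{\mu,\sqrt\mu\log(e/p)\big\}\Big).$$

(b) If $(1+\varepsilon)\mu\ge1$ and $H$ has a $(1+\varepsilon)\mu$-cluster, then
$$\mathbb P(X\ge(1+\varepsilon)\mu)\ge\exp\Big(-C\max\{1,\varepsilon^2\}\min\big\{\mu,\sqrt\mu\log(1/p)\big\}\Big).$$

These contain the two main results of Warnke [10], his Theorems 6 and 4 respectively. Section 4 matches the notation and deduces his three theorems on progressions.

### Previous work

Janson and Ruciński [8] determined the exponent for fixed $\varepsilon$ up to a factor $\log(1/p)$, and Warnke [10] closed this gap. His upper bound combines two Chernoff-type inequalities with a procedure that deletes edges to reduce the maximum degree. To get the dependence on $t$, he iterates this procedure over a dyadic sequence of degrees. His lower bound combines the planting of a cluster, an estimate of the point probabilities $\mathbb P(X=m)$, and conditioning on $|S|$. In [11] he extended the upper bound method to more general hypergraphs.

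Later work found the leading constant in the exponent. For progressions this was begun by Bhattacharya, Ganguly, Shao and Zhao [1]. Griffiths, Koch and Secco [3] treated part of the Gaussian range for general hypergraphs with irregular degrees.

The sharpest results for progressions are due to Harel, Mousset and Samotij. They treated fixed $\varepsilon$ in [4]. In [5] they treated $\Omega(n^{-2/k})\le p\ll1$ and $t\gg\sqrt{\operatorname{Var}X}$, away from the boundaries between the Gaussian, Poisson and localised regimes. Depending on the regime, they use martingales, factorial moments, or high moments with entropic stability. We do not recover these leading constants.

### What is new

The main contribution is the proof.

- **Upper bound.** One exponential moment estimate handles all $p$ and $t$. It needs no auxiliary concentration inequality, no sparsification and no division into regimes. Its only probabilistic tools are Markov's inequality and the union bound.
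- **Lower bound.** Splitting the edges into blocks replaces both the point probability estimates and the conditioning on $|S|$. Only second and fourth moments are computed.

The statements are also stronger than those in [10]. There, the upper bound of Theorem 1 omits small deviations when $p$ is near $n^{-1/(k-1)}$. The lower bound omits small deviations when $n^{-2/(k+1/3)}<p\ll n^{-1/(k-1)}$. Warnke conjectured [10, Section 1.1] that both bounds hold for all $p\le1-\gamma$ and $t\ge\sqrt{\operatorname{Var}X}$. Theorem 1 proves this. For progressions most of that range follows from [5], but I know of no earlier proof of the full conjecture. In addition, Theorem 2(a) has $\varepsilon^2$ where [10, Theorem 4] has $\varepsilon^3$.

Several ideas are borrowed. Vertex-disjoint stars are used as witnesses of high degree in [10], and counting disjoint configurations goes back to Erdős and Tetali [2] and Spencer [9]. The recursion in Lemma 3 is the usual one for matching polynomials [7]. The planting of clusters is from [8, 10]. Splitting into blocks is a classical device for sums of independent variables.

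### Conventions

We write $x\lesssim y$ if $x\le Cy$ for a constant $C=C(k,a,D)$, and $x\asymp y$ if $x\lesssim y\lesssim x$. Every vertex of $H$ has degree at most $Dn$, and $|H|\le Dn^2$.

Put $s=\log(e/p)\ge1$. Since $k\ge3$, we have $\lambda^2/\mu\le p^{k-2}/a\le e^{1-s}/a$. Hence
$$\lambda^2s^2/\mu\lesssim e^{-3s/4},\qquad\text{and in particular}\qquad \lambda s\lesssim\sqrt\mu. \tag{1}$$

## 2. The upper bound

A *$d$-star* with centre $v$ is a set of $d$ edges containing $v$, any two of which meet only in $v$. It has $1+(k-1)d\le kd$ vertices.

Let $K=k^2D$, and let $\theta>0$ and $r\ge1$ be parameters. A *piece* is one of the following:

- an edge, with weight $\theta e^{K\theta r}$;
- a $d$-star with $d>r$, with weight $w_d=(K\theta d)^2e^{K\theta d^2}$.

A *packing* is a set of pairwise vertex-disjoint pieces, and its weight is the product of their weights. Let $Z(A)$ be the total weight of all packings inside the vertex set $A$. The empty packing contributes $1$.

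**Lemma 3.** For every vertex set $A$ we have $e^{\theta X(A)}\le Z(A)$.

*Proof.* We use induction on $|A|$. The claim is clear if $X(A)=0$. Otherwise, choose a star inside $A$ with the largest possible number $d$ of edges. Let $v$ be its centre and $U$ its vertex set.

All degrees inside $A$ are at most $kDd$. Indeed, take a maximal star inside $A$ centred at a vertex $u$. Every edge inside $A$ through $u$ contains one of the at most $kd$ other vertices of this star, and each of these lies in at most $D$ edges with $u$.

It follows that removing the vertices of an edge from $A$ destroys at most $Kd$ edges, and removing $U$ destroys at most $Kd^2$ edges. Let $\Delta\le Kd$ be the degree of $v$ inside $A$. Sorting the packings by the piece that covers $v$, if there is one, gives
$$Z(A)\ge Z(A\setminus\{v\})+\theta e^{K\theta r}\sum_{f\in H:\ v\in f\subseteq A}Z(A\setminus f)+\mathbf 1_{d>r}\,w_d\,Z(A\setminus U).$$
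By the induction hypothesis,
$$e^{-\theta X(A)}Z(A)\ge e^{-\theta\Delta}+\theta\Delta\,e^{K\theta(r-d)}+\mathbf 1_{d>r}\,(K\theta d)^2 .$$
The first term is at least $1-\theta\Delta$. If $d\le r$, the second term is at least $\theta\Delta$. If $d>r$, it is at least $\theta\Delta(1-K\theta d)\ge\theta\Delta-(K\theta d)^2$. In both cases the sum is at least $1$. ∎

**Proof of Theorem 1(a).** For a sufficiently small constant $c>0$, set
$$r=e^3D(1+\lambda),\qquad \theta=c\min\Big\{\frac{\log(1+t/\mu)}{1+\lambda},\ \frac s{\sqrt t}\Big\}.$$
It suffices to show that $\mathbb P(X\ge\mu+t)\le e^{-\theta t/4}$.

By definition,
$$\theta\mu(1+\lambda)\le ct,\qquad \theta^2t\le c^2s^2. \tag{2}$$
Multiplying these inequalities and using (1) gives $(\theta\lambda)^3\le c^3\lambda^2s^2/\mu\lesssim c^3e^{-3s/4}$. So for small $c$ we have
$$2e^2DK\theta\lambda\le e^{-s/4},\qquad e^{K\theta r}\le\Big(1+\frac t\mu\Big)^{1/4}\le1+\frac t{4\mu}. \tag{3}$$

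*Counting stars.* For every $d>r$,
$$e^2D\lambda/d\le\exp\big(-\min\{2K\theta d,\ s/4\}\big).$$
Indeed, the left side is at most $1/e$, which suffices if $2K\theta d\le1$. Otherwise $1/d<2K\theta$, and we use (3).

Let $N_d$ be the expected number of $d$-stars inside $S$, where $d>r$. Using $d!\ge(d/e)^{d-1}$ and $d-1\ge d/2$, we get
$$N_d\le\sum_v\frac{\deg(v)^d}{d!}\,p^{1+(k-1)d}\le k\mu\Big(\frac{eD\lambda}d\Big)^{d-1}\le k\mu\,e^{1-d}\exp\big(-\min\{K\theta d^2,\ sd/8\}\big). \tag{4}$$

Call an integer $d>r$ *small* if $8K\theta d\le s$, and *large* otherwise. For small $d$, the minimum in (4) is $K\theta d^2$, so
$$w_dN_d\lesssim\theta^2\mu\,d^2e^{-d}.$$
For large $d$, the minimum is $sd/8\ge s^2/(64K\theta)$, which is at least $\theta t$ by (2). In this case also $(8K\theta d)^2\ge1$, so
$$e^{\theta t}N_d\lesssim\theta^2\mu\,d^2e^{-d}.$$
The implied constants do not depend on $c$. Since $\sum_d d^2e^{-d}<\infty$ and $\theta^2\mu\le c\theta t$, for small $c$ we obtain
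$$\sum_{d\text{ small}}w_dN_d\le\frac{\theta t}4,\qquad \sum_{d\text{ large}}N_d\le\frac{\theta t}4\,e^{-\theta t}. \tag{5}$$

*The exponential moment.* Let $\mathcal E$ be the event that $S$ contains no $d$-star with $d$ large. On $\mathcal E$, every piece inside $S$ is an edge or a $d$-star with $d$ small. Let $\sigma$ range over all such pieces of $H$, and write $w(\sigma)$ for its weight and $V(\sigma)$ for its vertex set. Disjoint pieces lie inside $S$ independently, so Lemma 3 gives
$$\mathbb E\big[e^{\theta X}\mathbf 1_{\mathcal E}\big]\le\mathbb E\big[Z(S)\mathbf 1_{\mathcal E}\big]\le\prod_\sigma\big(1+w(\sigma)p^{|V(\sigma)|}\big)\le\exp\Big(\theta\mu e^{K\theta r}+\sum_{d\text{ small}}w_dN_d\Big).$$
By (3) and (5), this is at most $e^{\theta\mu+\theta t/2}$. Markov's inequality and the second part of (5) now give
$$\mathbb P(X\ge\mu+t)\le e^{-\theta t/2}+\mathbb P(\mathcal E^c)\le e^{-\theta t/2}\Big(1+\frac{\theta t}4\Big)\le e^{-\theta t/4}.\qquad∎$$

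**Proof of Theorem 2(a).** Take $t=\varepsilon\mu$ in Theorem 1(a). We have $G(t)\gtrsim\min\{\varepsilon^2,\varepsilon\}\,\mu/(1+\lambda)$, and (1) gives $\mu/(1+\lambda)\gtrsim\min\{\mu,\sqrt\mu\,s\}$. ∎

## 3. The lower bound

We use two standard inequalities.

- *Harris's inequality* [6]: increasing events $\mathcal A_1,\dots,\mathcal A_L$ determined by $S$ satisfy $\mathbb P(\bigcap_i\mathcal A_i)\ge\prod_i\mathbb P(\mathcal A_i)$.
- *The Paley–Zygmund inequality*: if $Y\ge0$ and $0<\mathbb EY^2<\infty$, then $\mathbb P(Y\ge\frac12\mathbb EY)\ge(\mathbb EY)^2/(4\,\mathbb EY^2)$.

For a set of edges $F\subseteq H$, let $X_F$ be the number of edges of $F$ inside $S$. Put
$$\mu_F=|F|p^k,\qquad \Lambda_F=\mu_F(1+\lambda),\qquad \Lambda=\mu(1+\lambda).$$

**Lemma 4.** For every $F\subseteq H$,
$$\operatorname{Var}X_F\lesssim\Lambda_F,\qquad \mathbb E(X_F-\mu_F)^4\lesssim\Lambda_F^2+\Lambda_F(1+\lambda)^2.$$
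If some set of at most $u$ vertices meets every edge of $F$, where $u\ge1$, then
$$\operatorname{Var}X_F\ge(1-p)\,\mu_F\max\{1,\ p^{k-1}|F|/u\}.$$

*Proof.* For $j\le4$, let $T_j$ be the sum of $p^{|f_1\cup\dots\cup f_j|}$ over the tuples in $F^j$ whose intersection graph is connected. Such a tuple can be reordered so that each edge after the first meets the union $U$ of the earlier ones. There are $O(n)$ edges meeting $U$ in exactly one vertex, and $O(1)$ meeting it in more. Hence $T_j\lesssim\mu_F(1+\lambda)^{j-1}$.

The variance is the sum of $p^{|f\cup g|}-p^{2k}$ over intersecting pairs $(f,g)\in F^2$, so it lies between $(1-p)T_2$ and $T_2$. The pairs with $f=g$ give $T_2\ge\mu_F$. If at most $u$ vertices meet every edge of $F$, then by Cauchy–Schwarz there are at least $|F|^2/u$ intersecting pairs. So $T_2\ge p^{2k-1}|F|^2/u$.

Finally, expand the fourth central moment as a sum over $(f_1,\dots,f_4)\in F^4$. Each term is at most $\mathbb E\prod_i(\mathbf 1_{f_i\subseteq S}+p^k)\le16\,p^{|f_1\cup\dots\cup f_4|}$. A term vanishes if one edge is disjoint from the other three. The sum is therefore at most $16(T_4+3T_2^2)$. ∎

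**Proposition 5 (large deviations).** If $x\ge\max\{\mu,1\}$ and $H$ has an $x$-cluster, then
$$-\log\mathbb P(X\ge x)\lesssim\min\Big\{\frac{x\log(ex/\mu)}{1+\lambda},\ \sqrt x\log(1/p)\Big\}.$$

*Proof.* The cluster lies inside $S$ with probability at least $p^{D\sqrt x}$, which gives the second bound. If $\lambda\ge1$, the first bound follows, because $\log(1/p)\lesssim\sqrt x/\lambda$ by (1).

Suppose $\lambda<1$, and let $L=\lceil x\rceil\le\min\{2x,|H|\}$. Choose $L$ disjoint sets of $\lfloor|H|/L\rfloor$ edges. Each such set $F$ has $\mu/(4x)\le\mu_F\le1$. By Cauchy–Schwarz and Lemma 4,
$$\mathbb P(X_F\ge1)\ge\frac{\mu_F^2}{\mu_F^2+\operatorname{Var}X_F}\gtrsim\frac\mu x.$$
If all $L$ of these events occur, then $X\ge x$. So Harris's inequality gives $-\log\mathbb P(X\ge x)\lesssim L\log(ex/\mu)$. ∎

**Proof of Theorem 2(b).** Take $x=(1+\varepsilon)\mu$ in Proposition 5, and note that $x\log(ex/\mu)\le(1+\varepsilon)^2\mu$. ∎

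For the rest of this section $p\le1-\gamma$, and constants may also depend on $\gamma$.

**Proposition 6 (small deviations).** There is a constant $\beta\in(0,1]$ such that, if $\mu\ge1/2$ and $0<t\le\beta\mu$, then
$$-\log\mathbb P(X\ge\mu+t)\lesssim1+t^2/\Lambda.$$

*Proof.* Put $\nu=\mu/(1+\lambda)$. Then $\nu\gtrsim1$ by (1), and $\nu\le\mu/\lambda\le Dn$. Let $L$ be any positive integer with
$$L-1\le a\nu/(2D^2). \tag{6}$$
Then $L\lesssim\nu\lesssim n$ and $(L-1)Dn\le|H|/2$.

Assign each edge to one of its vertices. List the vertices in decreasing order of the number of edges assigned to them, and deal them cyclically into $L$ piles. This partitions $H$ into $L$ blocks whose sizes differ by at most the maximum degree, hence by at most $Dn$.

Each block $F$ therefore has at least $|H|/(2L)$ edges. All of them meet the corresponding pile, which has at most $\lceil n/L\rceil\lesssim n/L$ vertices. Also $\mu_F\ge\mu/(2L)\gtrsim1+\lambda$. By Lemma 4, the variable $Y=X_F-\mu_F$ satisfies
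$$\mathbb EY^2\asymp\Lambda_F\ge\Lambda/(2L),\qquad \mathbb EY^4\lesssim\Lambda_F^2.$$

Hölder's inequality $\mathbb EY^2\le(\mathbb E|Y|)^{2/3}(\mathbb EY^4)^{1/3}$ shows that the positive part $Y_+$ has mean $\frac12\mathbb E|Y|\gtrsim\sqrt{\Lambda_F}$. Applying the Paley–Zygmund inequality to $Y_+$ gives
$$\mathbb P\big(X_F\ge\mu_F+\delta\sqrt{\Lambda/L}\,\big)\ge\delta$$
for a constant $\delta>0$ that does not depend on $L$. Harris's inequality, applied to the $L$ blocks, yields
$$\mathbb P\big(X\ge\mu+\delta\sqrt{L\Lambda}\,\big)\ge\delta^L.$$

Now take $L=\lceil t^2/(\delta^2\Lambda)\rceil$. Then $L-1\le\beta^2\nu/\delta^2$, so (6) holds if $\beta$ is small enough. ∎

**Proof of Theorem 1(b).** Let $M\ge1+1/\beta$ be a large constant, and write $I=-\log\mathbb P(X\ge\mu+t)$. We must show that
$$I\lesssim1+G(t)\qquad\text{and}\qquad I\lesssim1+\sqrt t\log(1/p).$$

If $t\ge\beta\mu$, then $\mu+t\le Mt$ and $\log(1+t/\mu)\gtrsim1$. Both bounds then follow from Proposition 5 with $x=\mu+t$.

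Suppose $t<\beta\mu$. Then $\mu\ge1/2$ and $G(t)\asymp t^2/\Lambda$, so Proposition 6 gives the first bound. The second bound follows from Proposition 6 if $t^2\le\Lambda$, and from Proposition 5 if $\mu+t\le Mt$.

In the remaining case, $t^2>\Lambda\ge1/2$ and there is an $Mt$-cluster $W$, which has $|W|\lesssim\sqrt t$. We plant it as in [10]. Let $F$ be the set of edges not contained in $W$. Then
$$X(W)+\mu_F=\mu+(1-p^k)X(W)\ge\mu+\gamma Mt.$$
Since $\operatorname{Var}X_F\lesssim\Lambda<t^2$, Chebyshev's inequality shows that $X_F\ge\mu_F-(\gamma M-1)t$ with probability at least $1/2$, provided $M$ is large. This event and $W\subseteq S$ together imply $X\ge\mu+t$. By Harris's inequality, $\mathbb P(X\ge\mu+t)\ge p^{|W|}/2$, which is the second bound. ∎

## 4. Recovering the statements of [10]

**The hypergraph theorems.** Warnke assumes that $H$ has at most $Dn$ vertices, rather than exactly $n$. If it has $n'$ vertices, then $an^2\le|H|\le Dn'^2$. Thus $n'\asymp n$ and $|H|\ge(a/D^2)n'^2$. Our theorems apply with $n'$ in place of $n$, which changes $\lambda$ only by a bounded factor.

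His property $\mathfrak X(H,D,x)$ is the existence of an $x$-cluster. In place of $G(t)$ he writes $\varphi(t/\mu)\mu^2/\Lambda$, where $\varphi(x)=\int_0^x\log(1+y)\,dy$. By concavity,
$$\tfrac12x\log(1+x)\le\varphi(x)\le x\log(1+x),$$
so the two expressions agree within a factor $2$. Hence Theorems 1 and 2 imply [10, Theorems 6 and 4]. None of the alternative conditions (a)–(c) and (i)–(iii) in his Theorem 6 is needed.

**Progressions.** Let $H$ consist of the $k$-term progressions in $\{1,\dots,n\}$, where $n\ge k$. Each pair lies in at most $\binom k2$ of them, and an interval of length $m\ge k$ contains $\Theta(m^2)$ of them. So for suitable $a$ and $D$ depending on $k$, our hypotheses hold, and for every $x\le|H|$ some interval is an $x$-cluster. Theorem 2 therefore gives [10, Theorem 1].

For $p\le1-\gamma$, with constants depending on $\gamma$, we have $\log(e/p)\asymp\log(1/p)$. Lemma 4 with $F=H$ and $u=n$ gives $\operatorname{Var}X\asymp\Lambda$. The prefactor in Theorem 1(b) can be absorbed into the exponent whenever the minimum there is bounded away from zero. This gives [10, Theorem 2], without its assumption $\varepsilon\ge n^{-\alpha}$.

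Finally, if $\lambda\ge1$, then $G(t)$ may be replaced by $t^2/\Lambda$ in Theorem 1. For $t\le\mu$ the two are comparable, and for $t\ge\mu$ both are $\gtrsim t/\lambda\gtrsim\sqrt t\,s$ by (1). This gives [10, Theorem 3].
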